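# The classical content of intuitionistic Replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let IZF_R be intuitionistic ZF with Replacement, and let IZF be the version with Collection. Whether IZF has greater consistency strength than IZF_R is a problem from the 1970s. We prove that it does once both theories are extended by the negative translation of a single Π¹₁ sentence, which is true if ZF has a transitive model. The same holds for every stronger sentence of analysis.

We also determine which negative translations of sentences of higher-order arithmetic IZF_R proves. They are exactly the translations of theorems of Zermelo set theory with the power set iterated along the provably well-founded r.e. relations of IZF_R. In particular, IZF_R does not prove the negative translation of Borel determinacy, even when every set lies in a Grothendieck universe.

## 1. Introduction

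Arai [1] showed that strictly positive fixed points can be added conservatively to a set theory, provided the logic is intuitionistic. The general question behind this result is which existence principles lose their strength without excluded middle. For the axioms of ZF, the unresolved case is Replacement.

### Previous results

Write σ^N for the negative translation of σ, defined in §2.

- Friedman [5] interpreted ZF in IZF. In the form used here (see Grayson [10]), ZF ⊢ σ implies IZF ⊢ σ^N. The proof uses Collection.
- Powell [18] interpreted ZF in IZF_R plus a double complement axiom. Jeon and Hanson [12] show that this axiom is independent even of IZF.
- Following work of Goodman [9], Friedman and Ščedrov [8] proved that IZF_R does not prove Collection. They also state that the two theories have different provably recursive functions. That statement does not compare consistency strength, and we do not use it.
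- In type theory, Carneiro [3] recently derived Con(ZF) without choice, but using a fragment of excluded middle.

The strength of IZF_R is listed as unknown in [15], and to my knowledge it has remained so.

### New results

A *universe* is a transitive set U that contains ω, is closed under pairs, unions and power sets, and contains the range of every function f : a → U with a ∈ U. Let Univ be the axiom that every set belongs to a universe.

Throughout, **S is either IZF_R or IZF_R + Univ**, and S^c is S with classical logic. A *sentence of higher arithmetic* is a sentence of n-th order arithmetic, for some n, written in the language of set theory in the usual way.

The set-existence axioms of S give rise to closed terms (§2.3). Let W_S be the Π¹₁ sentence

> the relation "S ⊢ s ∈ t" on closed terms is well-founded.

It holds if S^c has a transitive model.

**Theorem A.** Let θ be a sentence of higher arithmetic such that ZF + θ ⊢ W_S. Then

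  IZF + θ^N ⊢ Con(S + θ^N).

Take S = IZF_R and θ = W_S. Then Collection has strictly greater consistency strength than Replacement over θ^N, provided ZF + θ is consistent.

One may also take θ to be analytic determinacy. It implies that 0^# exists [11], and hence that there is a transitive model of ZF + Univ. For this θ,

  IZF + θ^N ⊢ Con(IZF_R + Univ + θ^N).

With classical logic the comparison goes the other way, since ZF + Univ + θ proves Con(ZF + θ).

Let Z be classical Zermelo set theory with ∈-induction. For an r.e. relation ≺ on ω, given by an index, let WF(≺) be

  ∀X ⊆ ω [ ∀n (∀m≺n (m ∈ X) → n ∈ X) → X = ω ].

Let H(≺) say that WF(≺) holds and that there is a function F on ω with

  F(n) = ⋃_{m≺n} P(F(m)).

Put Z_S = Z + { H(≺) : S ⊢ WF(≺) }.

**Theorem B.** For every sentence σ of higher arithmetic,

  S ⊢ σ^N if and only if Z_S ⊢ σ.

In particular, S is equiconsistent with the classical theory Z_S.

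Rathjen [19] obtained a description of similar shape for the much weaker theory CZF + Power Set.

**Theorem C.** Suppose S^c is consistent. Each of the following is provable in IZF and unprovable in S.

1. The negative translation of "there is a non-recursive ordinal".
2. The negative translation of "Z + H(≺) is consistent for every well-founded r.e. relation ≺".
3. The negative translation of Borel determinacy, stated in second-order arithmetic using Borel codes.
4. For every r.e. relation ≺, the union of the ordinal stages of the positive operator Φ(X) = {n : ∀m≺n ¬¬(m ∈ X)} is closed under Φ.

By (2), no interpretation of ZF in IZF_R can agree with the Gödel–Gentzen translation on second-order arithmetic. By (4), IZF_R cannot prove that transfinite iteration of an arithmetical operator reaches a fixed point. Bauer and Lumsdaine [2] found failures of iteration along trichotomous ordinals, whereas (4) allows all ordinals.

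I do not settle whether ZF alone proves Con(IZF_R). Theorem B reduces that question to the consistency of a classical extension of Zermelo set theory.

### Method

We build a model of S whose double-negation part is a transitive set of recursive rank containing all reals. There are two steps.

The first is a realizability in which 0 realizes everything if a given proposition p holds. It combines McCarty's realizability [14], Friedman's A-translation [7], and the dummy realizer of Kreisel's modified realizability. The main new point is that it is sound without Collection (Lemmas 5 and 6).

The second is the Friedman–Myhill slash [6, 16]. Its domain has bounded rank when provable membership is well-founded. Obtaining modified realizability from gluing and a closed modality is an idea from topos theory; see van Oosten [17].

## 2. Preliminaries

### 2.1 The theories

IZF_R has Extensionality, ∈-induction, Pairing, Union, Power Set, Infinity, full Separation, and Replacement:

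  ∀x∈a ∃!y φ → ∃b ∀x∈a ∃y∈b φ.

IZF has ∃y in place of ∃!y. Definitions by ∈-recursion, and by recursion along a well-founded relation, are available in IZF_R because the partial solutions are unique.

**Lemma 1** (IZF_R). Let C be a class that is a set if it is inhabited. Then C is a set.

*Proof.* Let s = {i ∈ {0} : C is inhabited}. For each i ∈ s there is a unique set equal to C. By Replacement and Separation, this constant function on s has a range B. Then C = ⋃B. ∎

### 2.2 The negative translation

Define ∼ by ∈-recursion so that

  x ∼ y ↔ ∀u∈x ¬¬∃v∈y (u ∼ v) ∧ ∀v∈y ¬¬∃u∈x (u ∼ v).  (1)

Let (x = y)^N be x ∼ y, and let (x ∈ y)^N be ¬¬∃v∈y (x ∼ v). The translation commutes with ⊥, ∧, → and ∀, and puts ¬¬ in front of ∨ and ∃. Each φ^N is stable, that is, equivalent to ¬¬φ^N.

**Lemma 2.**

(a) IZF_R proves the translation of every theorem of Z + "every set lies in a transitive set". IZF proves the translation of every theorem of ZF.

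(b) On formulas of second-order arithmetic, N is equivalent in IZF_R to the Gödel–Gentzen translation.

(c) IZF_R ⊢ WF(≺) → H(≺)^N.

*Proof.* (a) We recall the argument of [5, 10]. By ∈-induction, ∼ is an equivalence relation. All translated formulas respect it, and (1) gives translated Extensionality.

The actual sets {a,b}, ⋃a, P(a) and ω satisfy the translations of their definitions. For P(a), note that (z ⊆ a)^N implies z ∼ {u∈a : (u ∈ z)^N}. Separation is witnessed by {u∈a : φ^N(u)}. Translated ∈-induction follows from ∈-induction and stability. A transitive set is transitive in the translated sense.

For translated Collection, apply Collection to {x∈a : ∃y φ^N(x,y)}.

(b) By induction, m ∼ n ↔ m = n for m, n ∈ ω. Ordered pairs are preserved, so the actual graphs of + and × satisfy their translated recursion equations. Finally, P(ω) is the translated power set of ω, and (n ∈ X)^N ↔ ¬¬(n ∈ X) for n ∈ ω and X ⊆ ω.

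(c) WF(≺) implies its translation, by (b). Define F by recursion along ≺. Since ∼ is equality on ω, F is also a function on ω in the translated sense. Moreover,

  (z ∈ F(n))^N ↔ ¬¬∃m≺n (z ⊆ F(m))^N.

This is the translated recursion equation. ∎

### 2.3 Terms

Apart from Extensionality and ∈-induction, S can be axiomatized by *comprehension axioms*

  ∀a⃗ ∃b ∀z (z ∈ b ↔ χ(z, a⃗)).

This is clear for Pairing, Union, Power Set and Separation. For the other axioms, use the following formulas χ.

- Replacement: ∃x∈a (φ(x,z) ∧ ∀z′(φ(x,z′) → z′ = z)).
- Infinity: z belongs to every inductive set.
- Univ: z belongs to every universe that contains a.

In the last two cases, a set with the stated extension inherits the relevant closure conditions. It is therefore itself inductive, or a universe containing a.

A *fragment* T is either this whole axiomatization or a finite part of it containing Extensionality, Pairing and Infinity. For each comprehension axiom of T, introduce a function symbol G_χ with the axiom z ∈ G_χ(a⃗) ↔ χ(z, a⃗). For closed terms s and t, identified with their Gödel numbers, put

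  s ≺_T t iff T ⊢ s ∈ t.

This relation is r.e. The sentence W_S is WF(≺_S).

**Lemma 3.**

(a) ZF proves that if S^c has a transitive model, then W_S holds.

(b) For each finite fragment T, S ⊢ WF(≺_T).

*Proof.* (a) Evaluating terms in the model sends ≺_S to ∈.

(b) Since T has finitely many function symbols, S can define the value val(t) of a term under an assignment.

By cut elimination, a proof of s ∈ t from T and the equality axioms can be chosen to contain only atomic formulas and substitution instances of subformulas of these finitely many axioms. S has a truth definition for such formulas. Induction on cut-free proofs then gives

  S ⊢ ∀s,t (s ≺_T t → val(s) ∈ val(t)).

Now apply ∈-induction. ∎

## 3. Realizability with an exception

In this section we work in S. Fix a proposition p, namely the formula o ∈ q for two parameters o and q.

### 3.1 Definition

The letters d, e, f, g, h, k range over ω. Fix a recursive pairing bijection with (0,0) = 0 and projections e₀, e₁. Put [g,k] = (g,k) + 1.

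Write e·d for Kleene application, indexed so that 0·d = 0 for all d. Any assertion about e·d includes the assertion that it is defined.

Every set serves as a name. Put

  dom x = {u : ∃f∈ω ⟨f,u⟩ ∈ x},  nm(A) = {⟨0,u⟩ : u ∈ A}.

Induction and recursion along "u ∈ dom x" follow from ∈-induction and Replacement.

We use an auxiliary language without equality, having two binary relation symbols ε and ≈. Define

  e ⊩ u ε x iff (e = 0 and p) or (e = f+1 and ⟨f,u⟩ ∈ x, for some f).

By recursion, h ⊩ x ≈ y means that both of the following hold.

- **Forth.** For every ⟨f,u⟩ ∈ x, either h₀·f = 0 and p holds, or h₀·f = [g,k] and there is v with ⟨g,v⟩ ∈ y and k ⊩ u ≈ v.
- **Back.** For every ⟨g,v⟩ ∈ y, either h₁·g = 0 and p holds, or h₁·g = [f,k] and there is u with ⟨f,u⟩ ∈ x and k ⊩ u ≈ v.

The remaining clauses are:

- e ⊩ ⊥ iff p.
- e ⊩ φ ∧ ψ iff e₀ ⊩ φ and e₁ ⊩ ψ.
- e ⊩ φ ∨ ψ iff (e₀ = 0 and e₁ ⊩ φ) or (e₀ ≠ 0 and e₁ ⊩ ψ).
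- e ⊩ φ → ψ iff e·d ⊩ ψ for every d ⊩ φ.
- e ⊩ ∀x φ iff e ⊩ φ for every x.
- e ⊩ ∃x φ iff e ⊩ φ for some x.

Induction on φ gives

  p → 0 ⊩ φ.  (2)

Thus λd.0 realizes ⊥ → φ. The other laws of intuitionistic logic have their usual realizers.

**Convention.** Every program below returns 0 as soon as it meets 0 as a realizer of an atomic formula u ε x. This is correct by (2), because p then holds. We therefore describe only the case of a realizer f+1 with ⟨f,u⟩ ∈ x.

### 3.2 The Zermelo axioms

Bounded quantifiers such as ∀u ε x are the usual abbreviations.

**Lemma 4.** The universal closures of the following formulas are realized.

1. x ≈ y ↔ ∀u ε x ∃v ε y (u ≈ v) ∧ ∀v ε y ∃u ε x (u ≈ v).
2. ∀x (∀u ε x φ(u) → φ(x)) → ∀x φ(x).
3. ∃c (a ε c ∧ b ε c).
4. ∃c ∀u ε a ∀v ε u (v ε c).
5. ∃c ∀u (u ε c ↔ u ε a ∧ φ(u)).
6. ∃c ∀y ∃y′ ε c ∀u (u ε y′ ↔ u ε a ∧ ∃v ε y (u ≈ v)).
7. ∃c [ ∃z ε c ∀u ¬(u ε z) ∧ ∀x ε c ∃y ε c (x ε y ∧ ∀u ε x (u ε y) ∧ ∀u ε y (u ε x ∨ u ≈ x)) ].

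*Proof.*

(1) We treat the forth halves; the back halves are symmetric. Given h ⊩ x ≈ y and an input f+1, compute h₀·f. Return 0 if the result is 0, and return (g+1, k) if it is [g,k].

Conversely, suppose e realizes the first conjunct. To define h₀·f, compute e·(f+1) = (d,k). Return 0 if d = 0, and return [d−1, k] otherwise.

(2) Let e realize the premise. By the recursion theorem, choose r, effectively in e, with r·0 = 0 and r·(f+1) ≃ e·r. Suppose e·r ⊩ φ(u) for every u ∈ dom x. Then r ⊩ ∀u ε x φ(u), so e·r ⊩ φ(x). By induction, e·r ⊩ ∀x φ(x).

(3), (4) Take c = nm({a,b}) and c = nm(⋃_{u ∈ dom a} dom u), respectively. Membership in c is realized by 1.

(5) Take c = {⟨e,u⟩ : u ∈ dom a and e ⊩ u ε a ∧ φ(u)}. The two directions are realized by e+1 ↦ e and e ↦ e+1, subject to the convention.

(6) Take c = nm(P(ω × dom a)). For y′ take the name constructed in (5), which is a subset of ω × dom a.

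(7) Put n̄ = {⟨m, m̄⟩ : m < n} and c = {⟨n, n̄⟩ : n ∈ ω}. Take z = 0̄. A realizer n+1 of x ε c tells us that x = n̄, and we take y to be the name of n+1. The disjunction is decided by comparing numbers. Its second case uses a realizer of ∀x (x ≈ x), which follows logically from (1) and (2). ∎

### 3.3 Replacement

A realized equality may raise the exception at any depth. If p holds, the names realizably equal to a given name therefore form a proper class. To select representatives without Collection, we remove the parts of a name on which a given equality realizer raises the exception.

Define by recursion

  y↾h = { ⟨f, u↾k⟩ : ⟨f,u⟩ ∈ y and h₀·f = [g,k] for some g },

  B(z) = P( ω × ⋃_{v ∈ dom z} B(v) ).

**Lemma 5.** There is an index τ such that, whenever h ⊩ y ≈ z,

  y↾h ∈ B(z) and τ·h ⊩ y ≈ y↾h.

*Proof.* By the recursion theorem, choose a total τ with τ·h = (j,j), where j is an index such that

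- j·f = 0 if h₀·f = 0;
- j·f = [f, τ·k] if h₀·f = [g,k].

We argue by induction on y, for all h and z.

Let ⟨f,u⟩ ∈ y. If h₀·f = 0, then p holds and j·f = 0, as the forth clause requires. Otherwise h₀·f = [g,k], and k ⊩ u ≈ v for some v ∈ dom z. The induction hypothesis gives

  u↾k ∈ B(v) and τ·k ⊩ u ≈ u↾k.

Since ⟨f, u↾k⟩ ∈ y↾h, the value j·f = [f, τ·k] satisfies the forth clause.

Every element of y↾h has the form ⟨f, u↾k⟩ just considered. Hence y↾h ∈ B(z). The same value j·f satisfies the back clause, with witness u. ∎

For a formula φ(x,y), possibly with parameters, let

  D(x,y) := φ(x,y) ∧ ∀w (φ(x,w) → w ≈ y).

**Lemma 6.** The universal closure of the following formula is realized:

  ∃b ∀x ε a ∀y (D(x,y) → ∃y′ ε b (y ≈ y′)).

*Proof.* For a set x and a number e, consider the class

  C(x,e) = { y↾(e₁·e₀) : e ⊩ D(x,y) }.

Suppose that the same e realizes both D(x,y) and D(x,z). Then e₀ ⊩ φ(x,y) and e₁ ⊩ ∀w (φ(x,w) → w ≈ z). Thus e₁·e₀ ⊩ y ≈ z.

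By Lemma 5, C(x,e) ⊆ B(z) for any z with e ⊩ D(x,z). So if C(x,e) is inhabited, it is a set by Separation. By Lemma 1 it is a set outright.

Replacement now gives

  b = nm( ⋃ { C(x,e) : x ∈ dom a, e ∈ ω } ).

Given a nonzero realizer of x ε a and a realizer e of D(x,y), return (1, τ·(e₁·e₀)). By Lemma 5 this is correct, with witness y′ = y↾(e₁·e₀). ∎

### 3.4 Soundness

For a set-theoretic formula φ, obtain φ* by replacing x = y with x ≈ y, and x ∈ y with ∃v ε y (x ≈ v). Let ⟦φ⟧ be the set-theoretic formula

  ∃e∈ω (e ⊩ φ*).

**Proposition 7.** If S ⊢ φ(x⃗), then S ⊢ ∀o, q, x⃗ ⟦φ(x⃗)⟧.

*Proof.* We show that the starred axioms follow logically from realized formulas. This is the usual passage from an intensional to an extensional set theory [5].

By Lemma 4(1) and (2), ≈ is an equivalence relation and all starred formulas respect it. The same two items give starred Extensionality and ∈-induction. Item (5) gives Separation. Together with Separation, items (3), (4), (6) and (7) give Pairing, Union, Power Set and Infinity. For Power Set, note that (y ⊆ a)* implies y ≈ y′ in (6). Lemma 6 gives Replacement.

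It remains to treat Univ, when it belongs to S. Given a set, choose a universe 𝒰 containing it, and put U = nm(𝒰). Since dom u ⊆ 𝒰 for u ∈ 𝒰, transitivity of U is realized.

A universe is closed under subsets, products and unions of families indexed by its elements. So the witnesses in Lemma 4(3)–(7) lie in 𝒰 whenever a and b do. For (5) this holds whatever the other parameters are. It is therefore realized that U contains ω and is closed under subsets, pairs, unions and power sets.

For ranges of functions, let a ∈ 𝒰 and repeat Lemma 6 with

  C′(x,e) = { y↾(e₁·e₀) : y ∈ 𝒰 and e ⊩ D(x,y) }.

By induction, B(z) ∈ 𝒰 for every z ∈ 𝒰. Hence C′(x,e) ∈ 𝒰 if it is inhabited. The proof of Lemma 1, carried out with a function into 𝒰, shows that C′(x,e) ∈ 𝒰 outright.

The resulting name b thus lies in 𝒰, and we have realized

  ∀a ε U ∃b ε U ∀x ε a ∀y ε U (D(x,y) → ∃y′ ε b (y ≈ y′)).

Take φ(x,y) to be (⟨x,y⟩ ∈ F)*, with F a parameter. Together with closure under subsets, this gives closure of U under ranges of functions. None of these realizers depends on 𝒰. ∎

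Directly from the definitions, S also proves:

- **(R1)** ⟦φ → ψ⟧ → (⟦φ⟧ → ⟦ψ⟧).
- **(R2)** ⟦⊥⟧ ↔ p, and ⟦¬φ⟧ ↔ (⟦φ⟧ → p).
- **(R3)** ⟦φ ∧ ψ⟧ ↔ ⟦φ⟧ ∧ ⟦ψ⟧, and ⟦∃x φ⟧ ↔ ∃x ⟦φ⟧.
- **(R4)** ⟦u ∈ x⟧ ↔ p ∨ ∃v ∈ dom x ⟦u = v⟧.

For the second part of (R2), note that if ⟦φ⟧ → p, then 0 realizes ¬φ*.

## 4. A slash model of bounded rank

Fix a fragment T and write ≺ for ≺_T. Form an r.e. relation ≺⁺ as follows:

- Replace each point t by a chain (t,0) ≺⁺ (t,1) ≺⁺ (t,2).
- Put (s,2) ≺⁺ (t,0) whenever s ≺ t.
- Put a copy of ω below all these points.

IZF_R proves WF(≺) → WF(≺⁺).

**In §§4–5 we work in the classical theory Z + H(≺⁺).** In ZF, this hypothesis follows from WF(≺).

Identify closed terms that are provably equal in T, and represent each class by its least Gödel number. By recursion along ≺, define

  A_t = { ⟨t,X⟩ : X ⊆ ⋃_{s≺t} A_s },  A = ⋃_t A_t.

For a = ⟨t,X⟩, write a♭ = t and a♯ = X.

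This recursion needs no Replacement. Let F witness H(≺⁺). Its values are transitive and increase along ≺⁺, and ω ⊆ F(t,0). We claim that A_t ⊆ P(F(t,2)). If this holds below t and ⟨t,X⟩ ∈ A_t, then t and X are subsets of F(t,0). They are therefore elements of F(t,1), and so ⟨t,X⟩ ⊆ F(t,2). Thus the whole recursion takes place within the set P(⋃ ran F).

For a set-theoretic sentence φ with parameters in A, obtain φ♭ by replacing each parameter a with a♭. Define ▷φ as follows.

- ▷ a ∈ b iff a ∈ b♯.
- ▷ a = b iff a and b are identical.
- ▷⊥ never holds.
- ▷ commutes with ∧, ∨ and ∃, with witnesses taken from A.
- ▷(φ → ψ) iff T ⊢ (φ → ψ)♭, and ▷φ implies ▷ψ.
- ▷∀x φ(x) iff T ⊢ (∀x φ(x))♭, and ▷φ(a) for every a ∈ A.

**Lemma 8.**

(a) If ▷φ, then T ⊢ φ♭.

(b) If φ(x⃗) is derivable from T in the language {∈, =}, then ▷φ(a⃗) for all a⃗ in A.

*Proof.* Part (a) is an induction on φ.

For (b), induction on natural deduction derivations shows that ▷ is preserved by intuitionistic logic with equality. The provability conditions in the introduction rules for → and ∀ follow by applying (a) to the open assumptions. It remains to check the axioms. Their provability conditions hold automatically.

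*Extensionality.* Suppose ▷∀z (z ∈ a ↔ z ∈ b). Then T ⊢ a♭ = b♭ and a♯ = b♯, so a and b are identical.

*∈-induction.* The relation c ∈ a♯ implies c♭ ≺ a♭, so it is well-founded. Induction along it verifies the axiom.

*Comprehension.* Given a⃗, put

  b = ⟨ G_χ(a⃗♭), { c ∈ A : ▷χ(c, a⃗) } ⟩.

If ▷χ(c, a⃗), then (a) gives T ⊢ c♭ ∈ G_χ(a⃗♭). Hence b ∈ A. By construction, ▷∀z (z ∈ b ↔ χ(z, a⃗)). ∎

Now choose the parameters of §3. Using the closed terms ω and {ω}, let

  o = ⟨ω, ∅⟩,  q = ⟨{ω}, ∅⟩.

For the proposition p, which is o ∈ q, we have

  T ⊢ p♭, but not ▷p.  (3)

## 5. The classical part of the model

Call a set-theoretic sentence φ with parameters in A **valid** if ▷⟦φ⟧.

In the next three lemmas we take T = S, so that Lemma 8 applies to every theorem of S. Finite fragments are treated in Proposition 12.

For u, a ∈ A, write u ⊲ a if ▷(u ∈ dom a). Explicitly, there are f ∈ A and w ∈ a♯ with

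  ▷(f ∈ ω ∧ w = ⟨f,u⟩).

In that case u ∈ c♯ for some c ∈ w♯, so u♭ ≺ c♭ ≺ w♭ ≺ a♭. Thus ⊲ is well-founded. Define

  π(a) = { π(u) : u ⊲ a },  M = ran π.

Inductively π(a) ⊆ F(a♭,0), so this recursion also takes place within a given set. The set M is transitive. In ZF, the rank of π(a) is at most the ≺-rank of a♭.

**Lemma 9.** Validity is closed under derivability in S, and ⊥ is not valid. Moreover:

(a) ¬φ is valid iff φ is not valid.

(b) φ ∧ ψ is valid iff both φ and ψ are valid.

(c) ∃x φ(x) is valid iff φ(a) is valid for some a ∈ A.

(d) ∃u∈a φ(u) is valid iff φ(v) is valid for some v ⊲ a.

*Proof.* Apply Lemma 8 to Proposition 7 and to (R1)–(R4). With (3), this gives the first sentence of the lemma, (b) and (c).

For (a), by (R2), ¬φ is valid iff ▷(⟦φ⟧ → p). The provability condition for this implication holds because T ⊢ p♭. Since ▷p fails, the remaining condition says exactly that ▷⟦φ⟧ fails.

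For (d), by (R4) and (3), u ∈ a is valid iff u = v is valid for some v ⊲ a. Now use (b), (c) and the equality laws. ∎

**Lemma 10.** For every formula φ and all a⃗ in A,

  φ^N(a⃗) is valid iff M ⊨ φ(π(a⃗)).

*Proof.* By (1), a ∼ b is provably equivalent to

  ¬∃u∈a ¬∃v∈b (u ∼ v) ∧ ¬∃v∈b ¬∃u∈a (u ∼ v).

Lemma 9 and induction along ⊲ show that a ∼ b is valid iff π(a) = π(b). Another application of Lemma 9 shows that (a ∈ b)^N is valid iff π(a) ∈ π(b).

For compound formulas, stability gives the following provable equivalences:

- (φ → ψ)^N ↔ ¬(φ^N ∧ ¬ψ^N).
- (φ ∨ ψ)^N ↔ ¬(¬φ^N ∧ ¬ψ^N).
- (∀x φ)^N ↔ ¬∃x ¬φ^N.

Every step of the induction on φ therefore reduces to Lemma 9(a)–(c). ∎

Call a set *full* if it is transitive, contains ω, and is closed under pairs, unions and actual power sets. A full set satisfies Z, and sentences of higher arithmetic are absolute for it.

**Lemma 11.** M is full.

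*Proof.* We first show that M is closed under subsets. Given Y ⊆ π(a), put

  X = { w ∈ a♯ : π(u) ∈ Y whenever f, u ∈ A and ▷ w = ⟨f,u⟩ },

and let a′ = ⟨a♭, X⟩. Then a′ ∈ A. The components of an ordered pair are provably unique, so by Lemma 8 each w determines at most one u. Hence u ⊲ a′ iff u ⊲ a and π(u) ∈ Y. Therefore π(a′) = Y.

By Lemmas 2(a), 9 and 10, M satisfies Pairing, Union, Power Set and Infinity. Since M is transitive and closed under subsets, it is full. ∎

**Proposition 12.**

(a) ZF proves that if W_S holds, then there is a full set M of recursive rank such that

  S + { σ^N : M ⊨ σ }

is consistent.

(b) Let σ be any sentence with S ⊢ σ^N. Then there is an r.e. relation R such that S ⊢ WF(R) and Z + H(R) proves that σ holds in a full set. Moreover, S^c proves that σ holds in a full set of recursive rank.

*Proof.* (a) Take T = S. Proposition 7 is a finitary transformation of proofs. The relation ▷ is defined for all formulas at once, because A is a set. The whole construction is therefore available in ZF + W_S.

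By Lemmas 9 and 10, every consequence of the displayed theory is valid, while ⊥ is not. The rank of M is at most the height of ≺_S. That height is a recursive ordinal, since ≺_S is r.e. and well-founded.

(b) Lemmas 9–11 show that M is full and satisfies σ. For a fixed σ, this argument applies Lemma 8 to only finitely many theorems of S. These include ⟦σ^N⟧ and the instances of Proposition 7 and (R1)–(R4) needed for the subformulas involved.

These theorems are in the language {∈, =} and do not depend on T. Choose a finite fragment T that proves them all, and put R = (≺_T)⁺. The argument then goes through in Z + H(R).

By Lemma 3(b), S ⊢ WF(R). The argument therefore also goes through in S^c, where the rank of M is bounded as in (a). ∎

## 6. Proofs of the theorems

### Theorem A

Work in ZF + θ. Then W_S holds, so Proposition 12(a) supplies M. Since M is full and θ is a sentence of higher arithmetic, M ⊨ θ. Hence S + θ^N is consistent.

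We have shown that ZF + θ ⊢ Con(S + θ^N). By Lemma 2(a), IZF + θ^N proves the negative translation of this consistency statement. By Lemma 2(b), a Π⁰₁ sentence is equivalent to its translation. ∎

### Theorem B

If Z_S ⊢ σ, then S ⊢ σ^N by Lemma 2(a) and (c).

Conversely, suppose S ⊢ σ^N. By Proposition 12(b) and absoluteness, there is a single r.e. relation R with

  S ⊢ WF(R) and Z + H(R) ⊢ σ.  (4)

Hence Z_S ⊢ σ. Taking σ = ⊥ gives equiconsistency. ∎

### Theorem C

The three classical sentences in (1)–(3) are theorems of ZF. For (2), a sufficiently large V_λ with λ a limit satisfies Z + H(≺). For (3), use Martin's theorem [13]; the coded statement is Π¹₃, so Shoenfield absoluteness removes any use of choice. By Lemma 2(a), IZF proves all three translations.

It remains to prove that S does not prove these translations, and to treat item (4).

**(1)** If S proved the translation, Proposition 12(b) would show in S^c that some full set of recursive rank satisfies "there is a non-recursive ordinal". But every ordinal in such a set is recursive, and the witnessing isomorphism belongs to the set. So S^c would be inconsistent.

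**(2)** Call the sentence σ, and suppose S ⊢ σ^N. Take R as in (4). The theory Z + H(R) proves both σ and WF(R), so it proves its own consistency. By Gödel's second theorem it is inconsistent. By Lemma 2, so is S.

**(3)** We use the following theorem of Friedman [4]; see Sami [20, §3]. Here ZF⁻ is ZF without Power Set.

> In ZF⁻, determinacy of Δ¹₁ games implies that for every recursive ordinal ν there is a transitive model of ZF⁻ + "ℵ_ν exists".

Suppose S proves the translation of Borel determinacy, and take R as in (4). Work in S^c, where R is well-founded.

Choose a recursive limit ordinal λ greater than both ω and the height of R. Let β be least such that

  L_β ⊨ ZF⁻ + "ℵ_{λ+1} exists".

No element of L_β is a transitive model of this theory, because the constructible part of such a model would contradict the minimality of β. By the quoted theorem, Borel determinacy fails in L_β.

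By condensation, V_λ exists in L_β. The structure (V_λ)^{L_β} satisfies Z + H(R) and has the same reals as L_β. Hence Borel determinacy fails in it as well.

Thus S^c proves that Z + H(R) does not prove Borel determinacy. By (4) such a proof exists, so S^c is inconsistent.

**(4)** For every set x, define

  I(x) = Φ( ⋃_{y∈x} I(y) ).

Let I^∞ = {n ∈ ω : n ∈ I(α) for some ordinal α}, where an ordinal is a transitive set of transitive sets. The statement in question is Φ(I^∞) ⊆ I^∞.

In IZF, Collection gives an ordinal β with I^∞ = ⋃_{α∈β} I(α). Then Φ(I^∞) = I(β) ⊆ I^∞.

Suppose S proves this inclusion for all r.e. relations ≺. In Z + "every set lies in a transitive set", define subsets of ω by the recursion

  J(x) = { n : ∀m≺n ∃y∈x (m ∈ J(y)) }.

By Lemma 2(a), (b) and ∈-induction, IZF_R proves

  (n ∈ J(x))^N ↔ n ∈ I(x) for all n ∈ ω.

Argue in S and assume WF(≺)^N. Since Φ(I^∞) ⊆ I^∞, the stable predicate ¬¬(n ∈ I^∞) is progressive along ≺. It therefore holds for all n. Consequently S proves the negative translation of

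> every set lies in a transitive set, and for every well-founded r.e. relation ≺ and every n there is x with n ∈ J(x).

By Proposition 12(b), S^c proves that this sentence holds in a full set M of recursive rank.

However, induction shows that n ∈ J(x) implies rank_≺(n) ≤ rank(x). The sentence therefore fails in M for a recursive well-ordering that has an element of rank greater than the rank of M. So S^c is inconsistent. ∎
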